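\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sg}{\sigma}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}

\title{\Large\bf Traveling waves of the Hele-Shaw tumor model with nutrient
by a single shooting argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tumor fed by a diffusing nutrient advances through a proliferative rim and
leaves a necrotic core behind. For the Hele-Shaw description of this process,
Perthame, Tang and Vauchelet constructed traveling waves by solving the core
problem for every velocity and then finding the velocity as a fixed point.

We give a shorter proof of their theorem. The logarithmic derivative of the
nutrient at the edge of the core determines the whole rim, including the
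velocity, and one shooting argument on this number produces the wave. The death
rate no longer has to be constant. For the {\it in vivo} model, the same argument
gives a wave as soon as the nutrient supply exceeds the growth threshold, which
is the optimal condition.
\end{abstract}

\noindent{\bf Mathematical Classification numbers:} 35C07; 76D27; 34B40; 92C50.

\section{Introduction}

In mechanical models of tumor growth, the cell density $n$ is transported by the
gradient of a pressure $p$, and cells divide or die at a rate $G(c)$ set by the
nutrient concentration $c$:
\[
\partial_t n-{\rm div}(n\nabla p)=nG(c).
\]
The law $p=n^\gamma$ leads, as $\gamma\to\infty$, to a free boundary problem of
Hele-Shaw type,
\[
0\le n\le 1,\qquad n=1\quad\mbox{and}\quad -\Delta p=G(c)\quad\mbox{in }\{p>0\};
\]
see \cite{PQV,DP,GKM} for this limit. Following \cite{PTV}, we consider two ways
of supplying the nutrient at a level $c_B$. With $\psi(n)$ the consumption rate,
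they are
\begin{align}
&-\Delta c+\psi(n)c=0\ \mbox{ in }\{n>0\},\qquad c=c_B\ \mbox{ in }\{n=0\}
&&\mbox{({\it in vitro}),}\label{eq:vitro}\\
&-\Delta c+\psi(n)c={\bf 1}_{\{n=0\}}(c_B-c)
&&\mbox{({\it in vivo}).}\label{eq:vivo}
\end{align}
The rate $G$ is negative below a threshold $\bar c$, so that cells far from the
supply die.

Perthame, Tang and Vauchelet \cite{PTV} proved that these models have one
dimensional traveling waves when $G$ is constant below $\bar c$. Dou, Shen and
Zhou \cite{DSZ} later described the core through an obstacle problem for the
pressure. They obtained the wave as a long time limit for piecewise constant
rates, and they constructed waves with a nonzero density ahead of the front.
Nonplanar waves, for a positive growth rate and thus without a core, are found in
\cite{FHLZ}.

Our purpose is to simplify the proof of the main existence theorem of \cite{PTV}.
That proof starts from the velocity $\sg$. A shooting argument in the core gives
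the ratio $c'/c=A(\sg)$ at the edge of the core, and one needs the continuity of
$A$ and two estimates on it. The width of the rim is computed next, and the rim
returns a new velocity. A study of the limit $\sg\to0$ and a uniform bound on the
width finally give a fixed point.

We start instead from the ratio $a=c'/c$ at the edge of the core. It ranges over
the compact interval $[0,\sqrt{\psi(1)}]$, and each value gives a rim together
with its velocity. The core is then a Cauchy problem in which only $a$ is left to
choose. The function $A$, its estimates and the fixed point problem all
disappear. Since we never need a formula for $n$ in the core, general monotone
rates $G$ require no extra work; general nonlinearities were left open in
\cite[Section 5]{PTV}.

Several ingredients are taken from \cite{PTV}: the splitting into three regions,
the integral equation for the width and its monotonicity, the bound
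$c'/c\le\sqrt{\psi(1)}$, and the use of shooting in the core. Selecting a
trajectory between two disjoint open sets of parameters is a classical method,
going back to Wa\.zewski \cite{W}; see also \cite{HM}. Our contribution is the
order in which the unknowns are determined. No result of \cite{PTV} is used in
the proofs.

Section~\ref{sec:vitro} contains the proof {\it in vitro}, and
Section~\ref{sec:vivo} adapts it {\it in vivo}.

\section{Traveling waves for the {\it in vitro} model}
\label{sec:vitro}

\subsection{Existence of traveling waves in one dimension}

In the frame moving with velocity $\sg$, the core is $(-\infty,0)$, the rim is
$[0,R]$ and the healthy region is $(R,+\infty)$. The pressure vanishes outside
the rim. The system of \cite{PTV} is
\begin{gather}
-\sg n'=nG(c)\ \mbox{ on }(-\infty,0],\qquad n=1\ \mbox{ on }[0,R],\qquad
n=0\ \mbox{ on }(R,+\infty),\label{eq:n}\\
c''=\psi(n)c\ \mbox{ on }(-\infty,R],\qquad c(R)=c_B,\label{eq:c}\\
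-p''=G(c)\ \mbox{ on }[0,R],\qquad p(0)=p(R)=0,\qquad p\ge0,\label{eq:p}\\
\sg=-p'(R^-),\qquad n(0)=1,\qquad p'(0^+)=0.\label{eq:jump}
\end{gather}
We assume that $G:[0,\infty)\to\R$ and $\psi:[0,1]\to\R$ satisfy
\begin{gather}
\begin{gathered}
G\mbox{ is nondecreasing, and locally Lipschitz on }(0,\bar c),\\
G<0\ \mbox{ on }[0,\bar c),\qquad G>0\ \mbox{ on }(\bar c,\infty),
\end{gathered}\label{as:G}\\
\psi\mbox{ is Lipschitz},\qquad \psi(0)=0,\qquad
0<\psi(z)\le\psi(1)\ \mbox{ for }0<z\le1.\label{as:psi}
\end{gather}
In \cite[Theorem 3.1]{PTV}, the two functions are also taken to be $C^1$, and $G$
is a negative constant below $\bar c$. Such a $G$ jumps at $\bar c$, so its
smoothness has to be understood away from this point. Assumption \eqref{as:G}
covers these rates, as well as smooth ones like $G(c)=c-\bar c$. Because jumps
are allowed, \eqref{eq:p} means that $p'$ is Lipschitz and that the equation
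holds wherever $G(c)$ is continuous.

\begin{theorem}\label{th:vitro}
Let $c_B>\bar c>0$ and assume \eqref{as:G}--\eqref{as:psi}. There are $\sg>0$ and
$R>0$ for which \eqref{eq:n}--\eqref{eq:jump} has a solution such that $c$ is
positive and increasing on $(-\infty,R]$, $p>0$ on $(0,R)$, $n$ is increasing on
$(-\infty,0]$ and $\lim_{x\to-\infty}n(x)=0$.
\end{theorem}

We use the following standard facts about a locally Lipschitz differential system
on an open set \cite[Chapters II and V]{H}. Each initial datum at $x=0$ has a
unique maximal solution. If this solution is defined at $x$, so are those with
nearby data and parameters, and their values at $x$ vary continuously. Near a
finite endpoint of its interval of existence, a maximal solution leaves every
compact set.

\medskip
\noindent{\bf Proof.} Set $k=\sqrt{\psi(1)}$. For each $a\in[0,k]$ we build a rim
with $c'(0)=a\,c(0)$ and continue it to the left. We then choose $a$ so that the
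continuation is global and monotone.

\medskip
\noindent{\em Step 1. The rim and the velocity.} Let
\[
\varphi(x)=\cosh kx+\frac ak\sinh kx,\qquad w=\frac{\varphi'}{\varphi}.
\]
Then $w(0)=a$, $w>0$ on $(0,\infty)$ and $w'=(k^2-a^2)/\varphi^2\ge0$. Given
$R>0$, define on $[0,R]$
\begin{equation}\label{eq:rim}
c(x)=c_B\frac{\varphi(x)}{\varphi(R)},\qquad
p(x)=-\int_0^x(x-y)\,G(c(y))\,dy.
\end{equation}
We have $c''=k^2c$, $c(R)=c_B$, $-p''=G(c)$ and $p(0)=p'(0)=0$. The condition
$p(R)=0$ reads $\Phi(a,R)=0$, where
\begin{equation}\label{eq:Phi}
\Phi(a,R)=\int_0^1(1-s)\,G\big(h(R,s)\big)\,ds,\qquad
h(R,s)=c(Rs)=c_B\exp\Big(-R\int_s^1w(R\tau)\,d\tau\Big).
\end{equation}
The function $h$ is strictly increasing in $s$. For $s<1$, it decreases strictly
from $c_B$ to $0$ as $R$ goes from $0$ to $\infty$, because $w$ is positive and
nondecreasing. Hence $\Phi$ is nonincreasing in $R$, positive for small $R$ and
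negative for large $R$. It is continuous in $(a,R)$ by dominated convergence,
since $G$ has at most countably many jumps and each is met by at most one $s$.
Therefore $\Phi(a,\cdot)$ has a zero $R$.

At a zero the integrand must change sign, so $h(R,s_0)=\bar c$ for some
$s_0\in(0,1)$. If $R'>R$, then $h(R',s)<\bar c<h(R,s)$ for $s$ slightly above
$s_0$, and thus $\Phi(a,R')<0$. So the zero $R=R(a)$ is unique. It is continuous
in $a$, because the inequalities
$\Phi(a,R-\varepsilon)>0>\Phi(a,R+\varepsilon)$ survive a small change of $a$.

Take $R=R(a)$. The pressure is strictly convex on $[0,Rs_0]$ and strictly concave
on $[Rs_0,R]$, with $p(0)=p'(0)=p(R)=0$. It follows that $p>0$ on $(0,R)$ and
$p'(R)<0$. We have obtained two continuous functions of $a$,
\begin{equation}\label{eq:data}
\sg(a):=-p'(R)=R\int_0^1G\big(h(R,s)\big)\,ds>0,\qquad
c_0(a):=c(0)\in(0,\bar c).
\end{equation}

\noindent{\em Step 2. Continuation into the core.} Extend $\psi$ by $\psi(1)$ on
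$(1,\infty)$. For $x\le0$, consider the maximal solution $(n,c,c')$ of
\begin{equation}\label{eq:core}
-\sg(a)\,n'=nG(c),\quad c''=\psi(n)c,\qquad
(n,c,c')(0)=\big(1,\,c_0(a),\,a\,c_0(a)\big),
\end{equation}
in the open set $D=(0,\infty)\times(0,\bar c)\times\R$, where the system is
locally Lipschitz. Along this solution,
\begin{equation}\label{eq:key}
c''=\psi(n)c>0,\qquad
\big(e^{kx}(kc-c')\big)'=e^{kx}\big(k^2-\psi(n)\big)c\ge0.
\end{equation}
So if $c'$ or $kc-c'$ is negative at some point, it stays negative to the left of
that point. The two cannot be negative together, as their sum is $kc>0$.
Consequently the sets
\[
U=\{a\in[0,k]:\ c'<0\mbox{ somewhere}\},\qquad
V=\{a\in[0,k]:\ kc-c'<0\mbox{ somewhere}\}
\]
are disjoint. Both are open in $[0,k]$ by continuous dependence.

\medskip
\noindent{\em Step 3. The choice of $a$.} For $a=0$ we have $c'(0)=0$, and
\eqref{eq:key} gives $0\in U$. For $a=k$ we have $(kc-c')(0)=0$, and
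\eqref{eq:key} gives $c'\ge kc>0$ for $x\le0$, so that $k\notin U$. Choose
$a=\sup U$. This value is not in $U$, which is open and does not contain $k$. It
is not in $V$, which is open and disjoint from $U$. Thus $0\le c'\le kc$ on the
whole interval of existence. Writing $c_0=c_0(a)$ and $\sg=\sg(a)$, we integrate
these inequalities and then the equation for $n$, to get
\[
c_0e^{kx}\le c(x)\le c_0<\bar c,\qquad
e^{|G(0)|x/\sg}\le n(x)\le e^{|G(c_0)|x/\sg}.
\]
On bounded intervals the solution therefore stays in a compact subset of $D$.
Hence it exists on $(-\infty,0]$, and $n\to0$ at $-\infty$. Moreover $n'>0$
because $G(c)<0$, and $c'>0$ because $c'$ is nonnegative and strictly increasing.
The values of $n$, $c$ and $c'$ at $0$ agree with those of the rim, and the two
pieces form the required solution.
\qed

\subsection{Analytical example}

The piecewise constant rates of \cite[Section 3.3]{PTV} illustrate the choice of
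$a$. Let $G=-g_-<0$ below $\bar c$ and $G=g_+>0$ above it. Let $\psi(1)=\lambda$
and $\psi=\lambda n_c$ on $(0,1)$, with $0<n_c<1$. This $\psi$ is discontinuous,
but the proof applies with the constant $\lambda n_c$ in place of $\psi(n)$ in
\eqref{eq:core}, and gives a function $c$ that is $C^1$ and piecewise $C^2$.

Here $U=[0,\sqrt{\lambda n_c})$, so $a=\sqrt{\lambda n_c}$. The equation $\Phi=0$
says that $1-s_0=\alpha$, where $\alpha=\sqrt{g_-/(g_++g_-)}$. We recover the
formulas of \cite{PTV},
\[
c_B\,\frac{\varphi((1-\alpha)R)}{\varphi(R)}=\bar c,\qquad
\sg=R\Big(\sqrt{g_-(g_++g_-)}-g_-\Big).
\]
The first equation has exactly one positive root, since its left hand side is
$h(R,1-\alpha)$.

\section{Traveling waves for the {\it in vivo} model}
\label{sec:vivo}

For the model \eqref{eq:vivo}, equation \eqref{eq:c} is replaced by
\begin{equation}\label{eq:cvivo}
-c''+\psi(n)c={\bf 1}_{\{n=0\}}(c_B-c)\ \mbox{ on }\R,\qquad c\in C^1(\R),\qquad
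\lim_{x\to+\infty}c(x)=c_B.
\end{equation}
The corresponding result of \cite[Theorem 4.1]{PTV} assumes $\bar c<c_B/2$. This
restriction can be removed.

\begin{theorem}\label{th:vivo}
Let $c_B>\bar c>0$ and assume \eqref{as:G}--\eqref{as:psi}. There are $\sg>0$ and
$R>0$ for which \eqref{eq:n}, \eqref{eq:p}, \eqref{eq:jump}, \eqref{eq:cvivo} has
a solution with the properties listed in Theorem~\ref{th:vitro}, and with $c$
increasing on $\R$.
\end{theorem}

\noindent{\bf Proof.}
{\em Step 1. The rim and the velocity.} In the healthy region,
$c(x)=c_B-(c_B-c(R))e^{R-x}$. The derivatives match at $R$ exactly when
$c(R)+c'(R)=c_B$, and $c$ is then increasing beyond $R$ if $c'(R)>0$. We
therefore multiply $c$ in \eqref{eq:rim}, and $h$ in \eqref{eq:Phi}, by
$1/(1+w(R))$. This factor is nonincreasing in $R$, so $h$ now decreases strictly
from $c_B/(1+a)$ to $0$. Step~1 of the previous proof thus holds for all
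$a\in[0,k]$ such that
\[
a<a_*:=\frac{c_B}{\bar c}-1.
\]
Define $U$ and $V$ as before, for these values of $a$. It is enough to find one
such value $b$ outside $U$, since Steps~2 and~3 of that proof then apply on
$[0,b]$ instead of $[0,k]$. If $k<a_*$, we take $b=k$. From now on, assume
$a_*\le k$.

\medskip
\noindent{\em Step 2. The velocity vanishes as $a\uparrow a_*$.} Since $w\ge a$,
we have $c(x)\le\frac{c_B}{1+a}e^{-a(R-x)}$ on the rim. For $a>0$, the part of
the rim where $c>\bar c$ thus has length at most $\frac1a\ln\frac{1+a_*}{1+a}$.
Hence
\[
\sg(a)=\int_0^RG(c)\,dx\le\frac{G(c_B)}{a}\ln\frac{1+a_*}{1+a}
\longrightarrow0\qquad\mbox{as }a\uparrow a_*.
\]

\noindent{\em Step 3. The velocity is bounded below on $U\cap[a_*/2,a_*)$.} Take
$a$ in this set and let $x_1<0$ be the zero of $c'$. On $[x_1,0]$, the ratio
$v=c'/c$ satisfies
\[
v\ge0,\qquad v'=\psi(n)-v^2\le\psi(n)\le k^2,\qquad v(x_1)=0,\qquad v(0)=a.
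\]
With $\delta=a_*/(4k^2)$, it follows that $x_1<-\delta$ and that $v\ge a_*/4$ on
$[-\delta,0]$. On $[x_1,-\delta]$ we therefore have
$c\le c_1:=\bar c\,e^{-\delta a_*/4}<\bar c$, and so $\sg(a)n'\ge|G(c_1)|\,n$. If
$L$ is the Lipschitz constant of $\psi$, then $\psi(n)\le Ln$, and since
$0<n\le1$,
\[
\frac{a_*}{4}\le v(-\delta)\le L\int_{x_1}^{-\delta}n\,dx
\le\frac{L\,\sg(a)}{|G(c_1)|}.
\]
The constant $c_1$ does not depend on $a$. By Step~2, every $b<a_*$ close enough
to $a_*$ lies outside $U$.
\qed

\begin{remark}
The condition $c_B>\bar c$ is necessary in both theorems. Otherwise an increasing
$c$ stays below $\bar c$ on $[0,R)$, and $\sg=\int_0^RG(c)\,dx<0$. The
simulations of \cite{PTV} in which no {\it in vivo} wave appears for
$\bar c=0.6\,c_B$ use a rate with $\psi(0^+)>0$, which \eqref{as:psi} excludes.
\end{remark}

\section{Conclusions and perspectives}

Once the rim is parametrized by the logarithmic derivative of the nutrient at its
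inner edge, the velocity is no longer a separate unknown. Existence follows from
one monotone scalar equation and the two sign conditions \eqref{eq:key}. This
gives the waves of \cite{PTV} for every growth rate satisfying \eqref{as:G}, in
both nutrient regimes, throughout the range $c_B>\bar c$.

The shooting argument does not by itself give uniqueness or stability of the
wave. It also relies on the saturation $n=1$ in the rim, and so it does not treat
the pressure law $p=n^\gamma$ with $\gamma$ finite.

\end{document}
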